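\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Dynamic Optimality for Markov Sources and Dynamic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{dynamic optimality conjecture} [Sleator and Tarjan, J.~ACM, 1985] asks for an online binary search tree that is within a constant factor of the best offline one on every sequence of searches. We show that an apparently much weaker statement and an apparently stronger one are both equivalent to its randomized form. The weaker statement concerns only the average cost of searches generated by a known second-order Markov chain. The chain may be assumed to have constant offline cost per search, and to be deterministic except at steps that are almost $N$ apart, where $N$ is the number of keys. The stronger statement also allows insertions and deletions, and its equivalence holds for deterministic algorithms as well. Both results are reductions. The conjecture itself remains open.
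\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a sequence of searches in a set of $n$ ordered keys, and let $\OPT(X)$ be the least cost at which a binary search tree can serve $X$ when it knows $X$ in advance. Sleator and Tarjan~\cite{splay} conjectured that splay trees cost $O(\OPT(X)+n)$. It is not known whether \emph{any} online binary search tree does so, even with randomization and unlimited computation. We refer to this existence question as the dynamic optimality conjecture. Tango trees~\cite{tango} are within a factor $O(\log\log n)$ of the optimum. The same factor was recently obtained for Greedy~\cite{lewenstein}, and nearly the same for splay trees~\cite{chmel}.

Much of the work on the problem treats one kind of regularity at a time. For example, layered working-set trees~\cite{layered} make every search for a recently used key fast, and the tree of Cao, Qi and Wang~\cite{unified} exploits searches that are near recently used keys. Another natural restriction is to draw the searches from a known random source. If they are independent and identically distributed, an optimal static tree~\cite{knuth} costs $O(1+H)$ per search, where $H$ is the entropy. A counting argument~\cite{bck} shows that no offline tree does asymptotically better. Bose et al.~\cite{lazy} studied static trees that exploit the dependence between consecutive searches. Markov chains therefore look like a reasonable next case to settle.

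In the other direction, a dictionary must support insertions and deletions. These have been added to individual structures, such as multi-splay trees~\cite{multisplay} and Greedy~\cite{deque}, by arguments specific to each. We know of no general reduction from this setting to the one with searches only.

\paragraph{Our Results.} We show that second-order Markov chains already contain the whole difficulty of the randomized conjecture (Theorem~\ref{thm:markov}). Suppose that there is a constant $C$ such that every such chain with offline cost at most $7$ per search can be served online at cost at most $C$ per search, by an algorithm tailored to that chain. Then there is a randomized online tree that is $O(C)$-competitive on all sequences. It is enough to consider chains on $N$ keys whose random choices are at least $N/g(N)$ searches apart, for any one function $g$ tending to infinity. This is tight, since chains whose choices are $N$ searches apart are easy (Lemma~\ref{lem:easy}).

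We then show that a constant ratio for searches yields a constant ratio for searches, insertions and deletions (Theorem~\ref{thm:dynamic}). These results fall short of proving the conjecture, and they do not lower the best known ratio.

Our proofs use several existing ideas. Projecting an execution onto intervals of keys goes back to Wilber~\cite{wilber} and underlies the direct-sum theorems of \cite{ccs,jlwy}. Cutting a sequence into long epochs is used by Iacono~\cite{pursuit}, and repeating a hard distribution is used by Mikkelsen~\cite{mikkelsen} to relate advice to randomization. Levy and Tarjan~\cite{levy} remove additive terms for splay trees by resetting the tree and repeating the sequence, which is related to our Lemma~\ref{lem:warm}.

\paragraph{Organization.} We finish the introduction by recalling the cost model and the way executions project onto intervals, since both reductions depend on this. Section~\ref{sec:markov} constructs the Markov chains. Section~\ref{sec:dynamic} treats insertions and deletions. Section~\ref{sec:conclusion} lists open problems.

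\subsection{Tops and Projections}
\label{sec:tops}

A \emph{top} of a binary search tree is a set of nodes that contains the parent of each of its non-root members. To \emph{rearrange} a top $\tau$ is to replace it by any binary search tree on the same keys and to reattach the subtrees hanging from it in the only possible way. This costs $|\tau|$. A search for $x$ rearranges a top that contains $x$. This is the model of Demaine et al.~\cite{geometry}, and it agrees with counting pointer moves and rotations up to a constant factor. In $\OPT(X)$ the initial tree is chosen freely, and $\OPT_U(X)$ denotes the optimum from the initial tree $U$.

Two successive rearrangements of tops $\tau_1$ and $\tau_2$ amount to one rearrangement of $\tau_1\cup\tau_2$. Indeed, a node of $\tau_2\setminus\tau_1$ either had its original parent in $\tau_1$ or kept that parent, so the union is a top of the original tree. We may therefore allow rearrangements between searches, since they can be merged into the next search. Note also that a rearrangement can be undone at the same cost, and that any tree on $n$ keys can be turned into any other at cost $n$. Finally, cutting an execution in two gives
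\begin{equation}
\label{eq:cut}
\OPT(X)+\OPT(Y)\le\OPT(XY).
\end{equation}

Let $\cP$ be a partition of an interval of keys of $T$ into smaller intervals, called \emph{blocks}. Every interval of keys has a unique shallowest key, which is an ancestor of all the others. The \emph{projection} $T[\cP]$ is the following binary search tree on the blocks. Its root is the block containing the shallowest key, and its two subtrees are defined recursively from the blocks on either side. Thus a block $B$ is an ancestor of $B'$ exactly when $B$ contains the shallowest key of the interval that the two blocks span.

\begin{lemma}
\label{lem:project}
Let $T'$ be obtained from $T$ by rearranging $\tau$. Let $\cP$ and $\cP'$ be partitions of the same interval such that every block not common to both meets $\tau$. Then the blocks meeting $\tau$ form a top in each of $T[\cP]$ and $T'[\cP']$, and the subtrees hanging from these two tops are the same.
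\end{lemma}
\begin{proof}
Let $B$ be an ancestor of $B'$ in $T[\cP]$, and suppose that $B'$ contains a key $y\in\tau$. The shallowest key of the interval they span lies in $B$ and is an ancestor of $y$, so it belongs to $\tau$. Hence the blocks meeting $\tau$ form a top. The same argument applies to $T'[\cP']$.

The hanging subtrees consist of the maximal runs of consecutive blocks that miss $\tau$, and these runs are the same in $\cP$ and $\cP'$. The keys of a run form an interval that misses $\tau$, so they lie in a single subtree hanging from $\tau$. That subtree is the same in $T$ and $T'$. Therefore the ancestor relation among the blocks of the run is also the same.
\end{proof}

\section{Markov Sources}
\label{sec:markov}

In this section, we turn any lower bound for randomized online trees into a lower bound for a single, almost deterministic, Markov chain.

\subsection{Model}

An \emph{online} algorithm chooses an initial tree and serves each search knowing only the searches so far. Its computation is not charged. Let $\rho(n)$ be the infimum of the numbers $R$ for which some deterministic online algorithm on $n$ keys satisfies
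\[
\cost(X)\le R\cdot\OPT(X)+B\qquad\text{for all }X,
\]
where $B$ does not depend on $X$. Define $\rho_r(n)$ in the same way for randomized algorithms, with $X$ fixed in advance and $\cost$ denoting expected cost. The deterministic conjecture says that $\rho$ is bounded, and the randomized conjecture says that $\rho_r$ is bounded.

A \emph{source} $\cM$ is a second-order Markov chain on a finite set of keys. That is, the distribution of each search, given the earlier ones, is a fixed function of the preceding two. A step is \emph{branching} if those two searches do not determine its outcome. Write $X_m$ for the first $m$ searches, and set
\[
\off(\cM)=\limsup_{m\to\infty}\frac{\E\,\OPT(X_m)}{m},
\qquad
\on(\cM)=\inf_A\ \limsup_{m\to\infty}\frac{\E\,\cost_A(X_m)}{m}.
\]
The infimum is over all online algorithms, so $A$ may depend on $\cM$. For a source on $N$ keys, the definitions give
\begin{equation}
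\label{eq:trivial}
\on(\cM)\le\rho_r(N)\cdot\off(\cM).
\end{equation}

Our first observation is that sufficiently rare branching is harmless.

\begin{lemma}
\label{lem:easy}
If the branching steps of a source on $N$ keys are always at least $N$ apart, then $\on(\cM)\le\off(\cM)+1$.
\end{lemma}
\begin{proof}
After seeing the outcome of a branching step, the algorithm knows every search until the next one. Apart from an initial part of bounded length, it can therefore cut the sequence into segments of length between $N$ and $2N$, each known when it begins. It rebuilds the tree at the start of each segment, at cost $N$, and then serves the segment optimally. By~\eqref{eq:cut}, the first $m$ searches cost at most $\OPT(X_m)+m+O(N^2)$.
\end{proof}

\subsection{A Hard Distribution}

Fix $n$, and write $[n]=\{1,\ldots,n\}$. We first confine the difficulty to sequences of length $n$.

\begin{lemma}
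\label{lem:hard}
There are a number $V\ge\rho_r(n)-1$ and a distribution $\mu$ on $[n]^n$ such that every deterministic online algorithm $A$, with any initial tree, satisfies
\[
\E_\mu\,\cost_A(X)\ge V\cdot\E_\mu\,\OPT(X).
\]
\end{lemma}
\begin{proof}
Consider the finite zero-sum game in which one player chooses $A$, the other chooses $X\in[n]^n$, and the payoff is $\cost_A(X)/\OPT(X)$. Let $V$ be its value. By the minimax theorem, there is a distribution $\nu$ on sequences against which every $A$ has expected payoff at least $V$. Put $\mu(X)=\nu(X)/(Z\cdot\OPT(X))$, where $Z$ normalizes the sum. Then $\E_\mu\,\OPT(X)=1/Z$ and $\E_\mu\,\cost_A(X)\ge V/Z$.

The minimax theorem also gives a randomized algorithm with expected cost at most $V\cdot\OPT(X)$ on every $X\in[n]^n$. Run it afresh on successive segments of length $n$ of an arbitrary sequence. Rebuilding the tree before a full segment costs $n$, which is at most the optimal cost of that segment. An incomplete last segment costs $O(n^2)$. By~\eqref{eq:cut}, $\rho_r(n)\le V+1$.
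\end{proof}

Let $c=\lceil\E_\mu\,\OPT(X)/n\rceil$. Since $\OPT(X)\ge n$ on $[n]^n$, we have $c\ge1$ and
\begin{equation}
\label{eq:c}
cn/2\le\E_\mu\,\OPT(X)\le cn.
\end{equation}

\subsection{The Source}

There are two obstacles to turning $\mu$ into a source of the kind we want. It may depend on the entire history, and it may make a random choice at every step. We remove the first by searching for extra keys whose names record the history. We remove the second by running many copies of the same sequence in step with each other. The copies share their random choices, but the tree must pay for each copy separately.

Let $H$ be the set of nonempty prefixes of sequences in the support of $\mu$, ordered arbitrarily. Let $W\ge|H|$ be an integer. From left to right, the keys are:
\begin{itemize}
\item for each $h\in H$, a \emph{group} of $cW$ \emph{state keys} $(h,1),\ldots,(h,cW)$;
\item $z_0,I_1,z_1,I_2,\ldots,I_W,z_W$, where each $z_j$ is a single key and each $I_j$ is a \emph{copy} of $[n]$.
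\end{itemize}
Their number is
\begin{equation}
\label{eq:N}
N=|H|cW+(n+1)W+1\le KW,\qquad\text{where }K=|H|c+n+2.
\end{equation}
Observe that $K$ does not depend on $W$.

The source runs in independent \emph{rounds}. A round draws $x_1\cdots x_n$ from $\mu$ and consists of $n$ \emph{sweeps}. In sweep $t$, let $h=x_1\cdots x_t$. For $j=1,\ldots,W$ in turn, the sweep searches for the $c$ state keys
\[
(h,(j-1)c+1),\ \ldots,\ (h,jc),
\]
and then for the key $x_t$ of $I_j$. A sweep thus has $(c+1)W$ searches.

\begin{lemma}
\label{lem:source}
This process is a source $\cM$ whose branching steps are at least $(c+1)W$ apart.
\end{lemma}
\begin{proof}
A state key $(h,i)$ determines the next search. It is $(h,i+1)$ if $c$ does not divide $i$, and otherwise it is the last letter of $h$ in the copy $I_{i/c}$.

A search in $I_j$ is preceded by some $(h,jc)$. If $j<W$, the next search is $(h,jc+1)$. If $j=W$, it is $(h',1)$ for a random $h'$. When $|h|<n$, the prefix $h'$ extends $h$ by one letter, drawn from $\mu$ conditioned on $h$. When $|h|=n$, it is the first letter of a fresh sample. In each case the distribution depends only on the last two searches, and only the first step of a sweep can be branching.
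\end{proof}

\subsection{Offline and Online Cost}

We now bound the two costs of $\cM$.

\begin{lemma}
\label{lem:offline}
$\off(\cM)\le7$.
\end{lemma}
\begin{proof}
Between sweeps, we keep the keys $z_0,\ldots,z_W$ and $(h,1)$, for $h\in H$, as a top of the tree. Each copy, and the remainder of each group, is then a hanging subtree. Adding the group used by the next sweep gives a top of size $|H|+cW+W\le(c+2)W$.

At the start of the sweep, rearrange this top so that $z_0$ is the root and the following two paths of right children are present. The first starts at the left child of $z_0$ and consists of the keys of the group in increasing order. The second starts at the right child of $z_0$ and consists of $z_1,\ldots,z_W$. At the end of the sweep, restore the former shape of the top. These two rearrangements cost at most $2(c+2)W$.

Each state key after the first is served by rotating it above its predecessor, so that it becomes the left child of $z_0$. This uses three nodes. Similarly, the copy $I_j$ hangs from the top $\{z_0,z_{j-1},z_j\}$ when it is needed. We use this top to reach it and, if $j>1$, rotate $z_j$ above $z_{j-1}$. Hence the cost of a sweep outside the copies is at most
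\[
3(c+1)W+2(c+2)W=(5c+7)W.
\]

Inside each copy, we rebuild at the first search of the round and then follow an optimal execution of $x_1\cdots x_n$. By~\eqref{eq:c}, this has expected cost at most $(c+1)n$ per copy. A round therefore has expected cost at most $(6c+8)nW$, and it contains $(c+1)nW$ searches. The quotient is at most $7$, since $c\ge1$.
\end{proof}

\begin{lemma}
\label{lem:online}
$\on(\cM)\ge V/4$.
\end{lemma}
\begin{proof}
Fix an online algorithm and a round. Condition on the algorithm's random bits and on all earlier rounds. The tree at the start of the round is then fixed, while $x_1\cdots x_n$ is still distributed according to $\mu$.

Fix a copy $I_j$ and project the tree onto the partition of $I_j$ into single keys. By Lemma~\ref{lem:project}, a rearrangement of $\tau$ induces a rearrangement of $\tau\cap I_j$ in the projection. For each $t$, merge the induced rearrangements that occur after the $(t-1)$-st search in $I_j$, up to and including the $t$-th. For $t=1$, begin at the start of the round. The merged top contains $x_t$.

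All the searches involved belong to the first $t$ sweeps, so the merged rearrangement depends only on $x_1\cdots x_t$. We have thus obtained a deterministic online algorithm for $\mu$. By Lemma~\ref{lem:hard} and~\eqref{eq:c}, the expected sum of $|\tau\cap I_j|$ over the round is at least $Vcn/2$.

The copies are disjoint, so the round has expected cost at least $WVcn/2$. Dividing by its length gives $Vc/(2(c+1))\ge V/4$.
\end{proof}

\begin{theorem}
\label{thm:markov}
Let $g$ be any function tending to infinity. For every $n$, there is a source $\cM$ on some number $N$ of keys whose branching steps are at least $N/g(N)$ apart, and for which
\[
\off(\cM)\le7\qquad\text{and}\qquad\on(\cM)\ge\frac{\rho_r(n)-1}{4}.
\]
\end{theorem}
\begin{proof}
Choose $W$ large enough that $g(N)\ge K$. By Lemma~\ref{lem:source} and~\eqref{eq:N}, the branching steps are at least $W\ge N/K\ge N/g(N)$ apart. The two bounds follow from Lemmas~\ref{lem:hard}, \ref{lem:offline} and~\ref{lem:online}.
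\end{proof}

\section{Insertions and Deletions}
\label{sec:dynamic}

In this section, we show how to serve a changing set of keys using an algorithm for a fixed set. The set always contains two sentinels $-\infty$ and $+\infty$, so every other key has two neighbours.

An insertion attaches a leaf and a deletion removes one, with rearrangements allowed before and after. More precisely, to insert $x$ we choose a top $\tau$ containing both of its neighbours and replace it by any tree on $\tau\cup\{x\}$, at cost $|\tau|+1$. To delete $x$ we choose a top $\tau$ containing $x$ and both of its neighbours and replace it by any tree on $\tau\setminus\{x\}$, at cost $|\tau|$. The offline optimum obeys the same rules. It knows all future updates, whereas the online algorithm does not.

The plan is to simulate an algorithm for a much larger fixed set, which has room for every possible sequence of insertions. The additive term of that algorithm would overwhelm the cost of the operations being simulated. Since the large tree is only imaginary, however, we can prepare it for free.

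\begin{lemma}
\label{lem:warm}
Let $U$ be a tree on $N$ keys and let $R>\rho(N)$. There is a deterministic online algorithm, with an initial tree of its own choice, that satisfies
\[
\cost(Y)\le2R\cdot\OPT_U(Y)+1\qquad\text{for all }Y.
\]
The same holds for a randomized algorithm if $R>\rho_r(N)$.
\end{lemma}
\begin{proof}
Take an algorithm with $\cost(X)\le R\cdot\OPT(X)+B$ for all $X$. Let $F(X)$ be the least cost of an execution of $X$ that starts from any tree and ends at $U$. Since $F(X)\ge\OPT(X)$, the supremum of $\cost(X)-R\cdot F(X)$ is finite. Choose $X_0$ that comes within $1$ of it.

Starting from $U$, we can serve $Y$ optimally and then undo every rearrangement. Hence $F(X_0Y)\le F(X_0)+2\OPT_U(Y)$. By the choice of $X_0$,
\[
\cost(X_0Y)-\cost(X_0)\le R\bigl(F(X_0Y)-F(X_0)\bigr)+1\le2R\cdot\OPT_U(Y)+1.
\]
The required algorithm is the given one, started in the state that it reaches after $X_0$. The argument is unchanged when $\cost$ denotes expected cost.
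\end{proof}

We divide the operations into \emph{phases}. A phase that starts with $k$ keys, including the sentinels, lasts for $k$ operations. Its \emph{universe} consists of the multiples of $2^{-k}$ in $[0,k-1]$, and so has at most $k2^k$ elements. Let $U$ be a tree on the universe in which the integers form a top and the subtrees hanging from it are perfectly balanced.

Each key in the set has a \emph{label} in the universe, and the labels are in the same order as the keys. Each gap between neighbouring keys has a \emph{reserved} open interval lying between their labels. At the start of the phase, the labels are $0,\ldots,k-1$ and the reserved intervals are $(i,i+1)$. They change as follows.

\paragraph{Insertion.} If $x$ falls in a gap with reserved interval $(a,b)$, it receives the label $y=(a+b)/2$. The two new gaps reserve $(a,y)$ and $(y,b)$. There are at most $k$ insertions in the phase, so $y$ is in the universe.

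\paragraph{Deletion.} The two gaps beside $x$ merge, and the merged gap keeps the reserved interval of the left one.

\medskip
These rules are online. We translate the phase into a sequence $Y$ of searches in the universe. A search for $x$ becomes a search for its label. An insertion or deletion of $x$ becomes three searches, for the labels of $x$ and of its two neighbours.

\begin{lemma}
\label{lem:embed}
If some execution serves the phase at cost $d$, then $\OPT_U(Y)\le k+12d$.
\end{lemma}
\begin{proof}
Let $D$ be the current tree of the given execution. We identify its keys with their labels, and maintain a tree on the universe with two properties.
\begin{enumerate}
\item The current labels form a top having the shape of $D$.
\item In each gap, with reserved interval $(a,b)$, those of $a$ and $b$ that are not current labels form a top of the subtree hanging in the gap. The keys strictly between $a$ and $b$ form a perfectly balanced subtree.
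\end{enumerate}
Both are established from $U$ at cost $k$, by rearranging the integers. Now suppose that $D$ serves an operation with the top $\tau$. For a search, we copy its rearrangement.

For an insertion, $\tau$ contains both ends of the gap. Hence $\tau\cup\{a,b,y\}$ is a top of our tree, where $y$ is the midpoint of the gap's reserved interval $(a,b)$. Rearrange it so that $\tau\cup\{y\}$ is on top in its new shape in $D$. If $a$ is not a current label, it becomes the root of the subtree in the gap to the left of $y$. The same holds for $b$ on the right. The two halves of $(a,b)$ remain perfectly balanced subtrees.

For a deletion of $x$, let $(a,b)$ be the interval reserved by the gap to its left. Both ends of this gap are in $\tau$, so $\tau\cup\{a,b\}$ is a top. Rearrange it so that $\tau\setminus\{x\}$ is on top in its new shape in $D$. The remaining keys of the top all lie in the merged gap. Among them, place $a$ and $b$ highest, whenever they are present. The subtree on $(a,b)$ is unchanged.

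In both cases the two properties are preserved, and our top contains the three requested labels. Using it for all three searches costs at most $3(|\tau|+3)\le12|\tau|$.
\end{proof}

\begin{lemma}
\label{lem:simulate}
An online algorithm that serves $Y$ at cost $s$ yields an online algorithm that serves the phase at cost at most $k+s$.
\end{lemma}
\begin{proof}
Let $T$ be the current tree on the universe. Partition the universe into one block for each current key, running from its label up to, but not including, the next current label. Call this partition $\cP$. Our actual tree is $T[\cP]$, with each block standing for its key. We put it in this shape at the start of the phase, at cost $k$.

For each operation, merge the rearrangements made for its one or three searches into a single rearrangement of a top $\tau$. Then $\tau$ contains all the requested labels. A search leaves $\cP$ unchanged. An insertion of $x$ splits the block of its predecessor into two blocks, and a deletion of $x$ merges two such blocks. In either case, every block that changes contains a requested label and therefore meets $\tau$.

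By Lemma~\ref{lem:project}, the actual tree changes only in the top formed by the blocks meeting $\tau$. For an update, this top includes both neighbours of $x$, and it includes $x$ whenever $x$ is present. The change is thus a legal operation. Its cost is the number of blocks meeting $\tau$ in the finer of the two partitions, which is at most $|\tau|$.
\end{proof}

\begin{theorem}
\label{thm:dynamic}
There is a deterministic online binary search tree with the following guarantee. Let $X$ be any sequence of searches, insertions and deletions that starts with $n_0$ keys and never has more than $n$. Then
\[
\cost(X)=O\Bigl(\max_{N\le n2^n}\rho(N)\Bigr)\cdot\bigl(\OPT(X)+n_0\bigr).
\]
There is a randomized one with the same guarantee in terms of $\rho_r$.
\end{theorem}
\begin{proof}
In each phase, apply Lemma~\ref{lem:warm} to $U$ with ratio $\rho(N)+1$, where $N$ is the size of the universe. Simulate the resulting algorithm as in Lemma~\ref{lem:simulate}. Let $R$ be the largest ratio used. Suppose that a phase starts with $k$ keys and that an optimal execution of $X$ spends $d$ on it. By Lemma~\ref{lem:embed}, we spend at most
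\[
k+2R(k+12d)+1.
\]
The values of $d$ sum to $\OPT(X)$. If $X$ has $m$ operations, the values of $k$ sum to at most $m$ over the completed phases, and the last phase has $k\le n_0+m$. Since $m\le\OPT(X)$, the bound follows. In the randomized case, we use fresh random bits in each phase and take expectations.
\end{proof}

Theorems~\ref{thm:markov} and~\ref{thm:dynamic} combine as follows.

\begin{corollary}
\label{cor:main}
Let $g$ be any function tending to infinity. The following statements are equivalent.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that $\on(\cM)\le C$ for every source $\cM$, on any number $N$ of keys, that has $\off(\cM)\le7$ and whose branching steps are at least $N/g(N)$ apart.
\item[(b)] The randomized dynamic optimality conjecture holds.
\item[(c)] Some randomized online binary search tree serves every sequence of searches, insertions and deletions at expected cost $O(\OPT(X)+n_0)$.
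\end{enumerate}
The deterministic versions of (b) and (c) are also equivalent.
\end{corollary}
\begin{proof}
If (a) holds, Theorem~\ref{thm:markov} gives $\rho_r(n)\le4C+1$ for all $n$. Conversely, (b) implies (a) by~\eqref{eq:trivial}. Theorem~\ref{thm:dynamic} shows that (b) implies (c), in both the randomized and the deterministic version.

For the converse, apply (c) to sequences of searches only. The sentinels add at most $2$ to the optimal cost of a search, since they can be kept as the root and its right child. They can be removed from the online tree by Lemma~\ref{lem:project}, applied to the remaining keys as single blocks.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We have shown that randomized dynamic optimality is equivalent both to an average-case statement about almost deterministic Markov chains and to a worst-case statement about dynamic sets. A proof of the conjecture may therefore assume that the source is known and that the optimal cost is linear. A disproof may use insertions and deletions.

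For Markov sources, the remaining case is that of first-order chains. Our construction needs the second step of memory so that the history survives a search inside a copy. Is there an $O(1)$-competitive online tree for every first-order chain? It would also be useful to know whether $\rho(n)=O(\rho_r(n))$, since the statements in Corollary~\ref{cor:main} would then imply the deterministic conjecture.

For dynamic sets, the universe in our reduction is exponentially large. This does not affect a constant ratio, but it turns the ratio $O(\log\log n)$ into $O(\log n)$. Can the universe be made polynomial? Finally, can the reduction handle splits and joins, or deletions that are required to reach only one neighbour?

\end{document}
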